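\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Rp}{\RR^*_+}
\newcommand{\an}{^{\rm an}}
\newcommand{\tor}{\mathbb G_{m,k}^{n,\rm an}}
\newcommand{\hr}{\mathscr H}
\newcommand{\XX}{\mathscr X}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\bb}{\mathbf b}
\newcommand{\ff}{\mathbf f}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\pa}[1]{\par\medskip\refstepcounter{subsection}\label{#1}\noindent{\bf(\thesubsection)}\ }
\newcommand{\spa}[1]{\par\medskip\refstepcounter{subsubsection}\label{#1}\noindent{\bf(\thesubsubsection)}\ }
\newcommand{\pf}{\par\medskip\noindent{\em Proof.}\ }

\title{Berkovich skeleta, Gauss valuations and Tsen's count}
\author{Claude}
\date{Autonomous unpublished manuscript}

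\begin{document}
\maketitle

{\small\noindent{\bf Abstract.}
Consider finitely many morphisms from a Hausdorff Berkovich space of dimension at most $n$ to the $n$-dimensional torus. Ducros proved that the union of the preimages of the standard skeleton has a canonical piecewise linear structure and that, for a compact space, it stops changing after a finite separable extension of the ground field. We give a short proof of the whole theorem. It does not appeal to model theory, alterations, semistable reduction or the stability theorem. The required finiteness comes from the fact behind Tsen's theorem: over an algebraically closed field, fewer than $N$ forms in $N$ variables have a nontrivial common zero.\par}

\section*{Introduction}

The Gauss norms $\eta_r:\sum a_IT^I\mapsto\max|a_I|r^I$, for $r\in(\Rp)^n$, form a closed subset $S_n$ of the torus $\tor$, its \emph{standard skeleton}. Ducros has given two proofs that the preimages of $S_n$ in an $n$-dimensional space are piecewise linear.

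\begin{itemize}
\item[A)] The first \cite{D03} deals with one morphism from a strictly analytic space. De Jong's alterations reduce the question to Berkovich's skeleta of polystable models \cite{B04}.
\item[B)] The second \cite[Th.~5.1]{D12} also gives the canonicity of the structure, finite unions, and the behaviour under ground field extension. Its core is a finiteness theorem for extensions of Gauss valuations. This rests on the definability of stable completions of relative curves \cite{HL} and on a result of Haskell, Hrushovski and Macpherson \cite{HHM}. Global and local tropicalization theorems are then needed to identify the polytopes.
\end{itemize}

The theorem of B) underlies the later work \cite{DHLY,DT}. Our purpose is to prove it by classical valuation theory, together with foundational facts on analytic spaces. No result of \cite{D03} or \cite{D12} is used.

\subsection*{Vocabulary and conventions}

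We keep the setting of \cite{D12}. The field $k$ is complete ultrametric, possibly trivially valued, and $\Gamma$ is a subgroup of $\Rp$ with $\Gamma\cdot|k^*|\neq\{1\}$. Piecewise linear geometry is multiplicative, with parameters $c=(\QQ,\sqrt{|k^*|\cdot\Gamma})$. A \emph{$c$-skeleton} is a subset on which the norms of invertible analytic functions induce a $c$-piecewise linear structure; the exact definition is in \ref{def}.

\subsection*{Preimages of the standard skeleton}

{\bf Theorem \ref{main}} (abridged). {\em Let $X$ be a Hausdorff $\Gamma$-strict $k$-analytic space of dimension $\leq n$, with morphisms $\phi_1,\dots,\phi_m:X\to\tor$. Then $\bigcup\phi_j^{-1}(S_n)$ is a $c$-skeleton. The maps $\phi_j^{-1}(S_n)\to S_n$ are piecewise immersions, and so are the surjections induced by ground field extensions. If $X$ is compact, these surjections are isomorphisms from some finite separable extension of $k$ onwards.}

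\medskip
The heart of the matter is to find, in a finite extension $L$ of $K(T_1,\dots,T_n)$, finitely many elements that separate the extensions of every $\eta_r$. Suppose that $K$ is algebraically closed and that $L$ is normal of degree $d$. We argue in three steps.

\medskip
$\bullet$ {\em A count.} A monomial ordering defines a Krull valuation on $K(T)$. Say it has $s$ extensions to $L$, of ramification index $e$. On a $K$-subspace of $L$ of dimension $dD^n$, about $seD^n$ coefficients of the characteristic polynomial cannot vanish together except at $0$. Hence $se=d$.

$\bullet$ {\em Compactness.} Finitely many elements of $L$ exhibit these extensions and their ramification. They continue to do so for nearby orderings, and $se=d$ leaves no room for another extension. The space of orderings is compact, so we get separation for all $r$ outside finitely many hyperplanes.

$\bullet$ {\em Induction.} On a hyperplane, one variable can be moved into the ground field.

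\medskip
The count also controls ground field extension. The polytopes are read off from Newton polygons, so no tropicalization theorem is needed. We treat only real Gauss valuations, which suffices here; \cite[Th.~2.8]{D12} allows arbitrary rank.

\subsection*{Sources of the ideas}

The equality $se=d$ is a case of the stability theorem of Grauert--Remmert and Kuhlmann \cite{K}. What we believe to be new is its proof by the counting method of Tsen and Lang \cite{L}, and the direct passage from it to finite separation. Stability is already the key to a finiteness theorem on skeleta in \cite{DHLY}, where it is reproved by means of \cite{HL}. Compactness arguments with valuations of higher rank occur in \cite{D12,DT}, and the space of orderings is that of \cite{S}; see also \cite[\S9.3]{T16}. Lemma \ref{proj} adapts the projection method of Bieri and Groves \cite{BG}. Proposition \ref{base} is a case of Poineau's universality theorem \cite{P}, proved here with Temkin's graded reduction \cite{T04}. The auxiliary variables of \ref{union}, the reduction to the strict case in \ref{dom}, and the algebraization in \ref{alg} are taken from Ducros \cite{D12,D03b}.

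\setcounter{section}{-1}
\section{Reminders, notation, preliminaries}

\subsection*{Valuations}

\pa{val} A \emph{valued field} is a field with a real ultrametric absolute value, possibly trivial and not necessarily complete. Two valued extensions of a valued field embed in a common one; we call this \emph{amalgamation}.

Let $L/H$ be a field extension of finite degree $d$. Let $v$ be a Krull valuation on $H$ with values in a divisible ordered group $\Delta$, written multiplicatively. Its extensions $w$ to $L$ are taken with values in $\Delta$. We write $e(w)$ for the ramification index and $\mu(w)$ for its product with the residue degree. For $b\in L$, let $\sum_{i=0}^d(-1)^i\sigma_i(b)Y^{d-i}$ be the characteristic polynomial of $b$ over $H$. The following facts are classical; see \cite[Ch.~VI]{Bo} for the first two.

\begin{itemize}
\item[a)] \emph{Fundamental inequality:} $\sum_w\mu(w)\leq d$.
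\item[b)] \emph{Conjugacy:} the extensions of $v$ to a normal algebraic extension of $H$ are conjugate.
\item[c)] \emph{Newton polygon:} for $b\neq0$, an element $z\in\Delta$ is one of the $w(b)$ if and only if $\max_i v(\sigma_i(b))z^{d-i}$ is attained for at least two indices $i$.
\end{itemize}

\pa{mono} Let $x$ be a multiplicative seminorm on a $K$-algebra, extending the absolute value of $K$. A tuple $\ff$ of units is \emph{monomial at $x$} (over $K$) if
\[\Big|\sum a_I\ff^I(x)\Big|=\max|a_I|\cdot|\ff(x)|^I\]
for every polynomial $\sum a_IT^I\in K[T]$. This property is preserved by monomial changes of variables in ${\rm GL}(\ZZ)$. It is also preserved on replacing each $f_i$ by a unit $g_i$ with $|(g_i-f_i)(x)|<|f_i(x)|$, since each $\ff^I$ then changes by a term of smaller norm. If $\phi:X\to\tor$ is given by $\ff$, then $\phi^{-1}(S_n)$ is the set of points at which $\ff$ is monomial.

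\subsection*{Piecewise linear geometry}

\pa{pl} A \emph{$c$-polyhedron} in $(\Rp)^N$ is a finite union of sets each defined by finitely many inequalities $\gamma z^a\leq1$, with $a\in\QQ^N$ and $\gamma\in\sqrt{|k^*|\cdot\Gamma}$. A \emph{$c$-polytope} is a compact $c$-polyhedron. We write PL for ``$c$-piecewise linear''. Linear algebra over $\QQ$ gives the following.

\begin{itemize}
\item[a)] A coordinate projection of a $c$-polyhedron is a $c$-polyhedron.
\item[b)] A map on a $c$-polytope is PL if and only if its graph is a $c$-polytope. So an injective PL map on a $c$-polytope is an isomorphism onto a $c$-polytope.
\item[c)] A PL map with finite fibres is injective on every convex piece on which it is affine, so it is piecewise an immersion.
\end{itemize}

A family of subsets \emph{G-covers} a space if each point has a neighbourhood that is a finite union of members containing that point. An \emph{atlas} is a G-cover by compact sets identified with $c$-polytopes, any two of which meet in a $c$-polytope of each, with the same induced structure. A \emph{PL space} is a locally compact Hausdorff space with an atlas, and a \emph{PL subspace} is a subset G-covered by $c$-polytopes \cite{B04}.

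\subsection*{Analytic geometry}

\pa{ana} An affinoid space is \emph{$\Gamma$-strict} if it can be presented with radii in $\Gamma$; its points then have bases of $\Gamma$-strict affinoid neighbourhoods. An analytic space is $\Gamma$-strict if it is G-covered by $\Gamma$-strict affinoid domains, and so is the intersection of any two such domains.

Let $d_k(x)$ be the residue transcendence degree of $\hr(x)/k$ plus the rational rank of $|\hr(x)^*|/|k^*|$. It is additive in towers, it equals $n$ on $S_n$, and $\dim X=\sup_x d_k(x)$. We use three foundational results.

\begin{itemize}
\item[a)] Over a nontrivially valued field, a strictly affinoid domain of a strictly affinoid space is a finite union of strict rational domains (Gerritzen--Grauert, \cite[7.3.5]{BGR}).
\item[b)] The singular locus of a reduced affinoid space is Zariski closed and nowhere dense. Over a perfect field, a regular point is quasi-smooth, and therefore has an affinoid neighbourhood isomorphic to an affinoid domain of a smooth space \cite[Ch.~2 and \S\S5.3--5.4]{D18}.
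\item[c)] Finite \'etale covers of a germ $(Y,y)$ are equivalent to finite \'etale $\hr(y)$-algebras \cite[Th.~3.4.1]{B93}.
\end{itemize}

\section{An application of Tsen's count}

In this section $K$ is an algebraically closed valued field, $T=(T_1,\dots,T_n)$, and $L$ is a finite \emph{normal} extension of $K(T)$ of degree $d$.

\pa{ord} Let $\Delta$ be the divisible group $|K^*|\times\QQ^n$, whose elements we write $\gamma t^a$. Let $\mathscr O$ be the set of total group orderings of $\Delta$ that induce the usual order on $|K^*|$. Their positive cones form a closed subset of $\{0,1\}^\Delta$, so $\mathscr O$ is compact. A finite set of comparisons in $\Delta$ defines an open subset of $\mathscr O$. Each $o\in\mathscr O$ gives a valuation
\[\eta_o:\sum a_IT^I\longmapsto\max{}_o\,|a_I|t^I\]
on $K(T)$, with value group $|K^*|t^{\ZZ^n}$.

\pa{tsen} {\bf Proposition.} {\em Let $w_1,\dots,w_s$ be the extensions of $\eta_o$ to $L$, and let $e$ be their common ramification index. Then $se=d$.}

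\pf By conjugacy the $w_i$ have the same value group $|K^*|t^\Lambda$, with $[\Lambda:\ZZ^n]=e$. Put $\delta=d/s$. For $b\in L^*$, the $d$ roots of the characteristic polynomial have $w_1$-values $w_1(b),\dots,w_s(b)$, each counted $\delta$ times. Suppose that the largest $w_i(b)$ is $\gamma t^a$ and that it occurs for exactly $j$ indices $i$. The product of the $j\delta$ largest roots dominates the other terms of $\sigma_{j\delta}(b)$, so
\begin{equation}\label{lead}
\eta_o(\sigma_{j\delta}(b))=(\gamma t^a)^{j\delta}.
\end{equation}

Choose a basis $y_1,\dots,y_d$ of $L$ over $K(T)$. After multiplying it by a common denominator, its structure constants are polynomials, say of degree $\leq C$ in each variable. For an integer $D\geq1$, let $V_D$ be the space of all $\sum p_iy_i$ with $p_i\in K[T]$ of degree $<D$ in each variable. Its dimension over $K$ is $dD^n$. For $b\in V_D$ and $i\geq1$, the element $\sigma_i(b)$ is a polynomial of degree $<i(D+C)$ in each variable. Its coefficients are homogeneous forms of degree $i$ in $b$.

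For $1\leq j\leq s$ and $a\in\Lambda\cap[0,D+C)^n$, let $P_{j,a}(b)$ be the coefficient of $T^{j\delta a}$ in $\sigma_{j\delta}(b)$, taken to be $0$ if $j\delta a\notin\ZZ^n$. These are $se(D+C)^n$ forms on $V_D$. By (\ref{lead}), at every nonzero $b\in V_D$ one of them is nonzero. As $K$ is algebraically closed, there must be at least as many forms as variables:
\[dD^n\leq se(D+C)^n.\]
Letting $D$ tend to infinity gives $d\leq se$. The fundamental inequality gives $se\leq d$.~$\Box$

\pa{real} {\em Return to real radii.} For $r\in(\Rp)^n$, let $\pi_r:\Delta\to\Rp$ send $\gamma t^a$ to $\gamma r^a$. Define $o(r)\in\mathscr O$ by comparing the images under $\pi_r$ first, and then the exponents lexicographically. For this ordering $\pi_r$ is nondecreasing and $\pi_r\circ\eta_{o(r)}=\eta_r$. So if $w$ extends $\eta_{o(r)}$ to $L$, then $\pi_r\circ w$ extends $\eta_r$. By conjugacy every extension $x$ of $\eta_r$ arises in this way. Moreover
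\begin{equation}\label{full}
\sum_x\mu(x)=d.
\end{equation}
Indeed, the $w$ with $\pi_r\circ w=x$ induce distinct valuations $\bar w$ on the residue field of $x$. They extend a single valuation on the residue field of $\eta_r$, and $e(w)=e(x)e(\bar w)$. The fundamental inequality for the residue extension shows that these $e(w)$ have sum at most $\mu(x)$. Summing over $x$ gives $d=se\leq\sum\mu(x)\leq d$.

\section{Extensions of Gauss valuations}

\subsection*{Separation of the extensions}

For an $N$-tuple $z$ in an abelian group and an integer $q$, put $z_{[q]}=z_1z_2^q\cdots z_N^{q^{N-1}}$.

\pa{proj} {\bf Lemma.} {\em In the notation of \ref{val}, let $\bb\in(L^*)^N$ and $z\in\Delta^N$. Then $z=w(\bb)$ for some extension $w$ of $v$ if and only if, for $q=1,\dots,dN$, the maximum
\[\max_i\ v(\sigma_i(\bb_{[q]}))\,z_{[q]}^{\,d-i}\]
is attained for at least two indices $i$.}

\pf By \ref{val}\,c), the condition says that for each $q$ there is a $w$ with $z_{[q]}=w(\bb)_{[q]}$. This is clearly necessary. If it holds, then some $w$ serves for $N$ values of $q$, because there are at most $d$ extensions. Then $z/w(\bb)$ is killed by a nonsingular Vandermonde matrix. Since $\Delta$ is torsion-free, $z=w(\bb)$.~$\Box$

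\pa{sep} {\bf Theorem.} {\em Let $K$ be a valued field and $L$ a finite extension of $K(T_1,\dots,T_n)$. There is a finite set $E\subset L^*$ such that, for every $r\in(\Rp)^n$, two extensions of $\eta_r$ to $L$ that agree on $E$ are equal.}

\pf Call \emph{hyperplane} a set $\{r:r^a=\gamma\}$ with $a\in\ZZ^n$ primitive and $\gamma\in\Rp$. We first find an $E$ that works for all $r$ outside finitely many hyperplanes.

\spa{gen} {\em The case where $K$ is algebraically closed and $L$ is normal.} Fix $o\in\mathscr O$, with $w_1,\dots,w_s$ and $e$ as in \ref{tsen}. Choose a tuple $\bb$ in $L^*$ such that the vectors $w_i(\bb)$ are distinct and, for each $i$, the entries of $w_i(\bb)$ generate $w_i(L^*)$ modulo $|K^*|t^{\ZZ^n}$. Let $Z$ be the set of these $s$ vectors.

Each $z\in Z$ satisfies the criterion of Lemma \ref{proj} for $\eta_o$. This fact follows from finitely many comparisons in $\Delta$: those that select the leading monomials of the numerators and denominators of the $\sigma_i(\bb_{[q]})$, and those that locate the maxima. So for all $o'$ in a neighbourhood $\Omega$ of $o$, the valuation $\eta_{o'}$ has extensions $w'_1,\dots,w'_s$ with $w'_i(\bb)=w_i(\bb)$. They are distinct, and $e(w'_i)\geq e$. Since $se=d$, the fundamental inequality shows that there are no others. Thus for every $o'\in\Omega$, the map $w'\mapsto w'(\bb)$ is a bijection from the extensions of $\eta_{o'}$ onto $Z$.

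Cover $\mathscr O$ by finitely many such $\Omega$, and let $E$ consist of the entries of the corresponding tuples. Outside finitely many hyperplanes, $\pi_r$ is injective on each of the corresponding finite sets $Z$. For such an $r$, choose an $\Omega$ containing $o(r)$. By \ref{real}, its tuple separates the extensions of $\eta_r$.

\spa{desc} {\em Descent to arbitrary $K$ and $L$.} Fix an extension of the absolute value to an algebraic closure $\overline K$. Let $M$ be the compositum of $\overline K$ and a normal closure of $L/K(T)$. Apply \ref{gen} to $M/\overline K(T)$. We get a finite set $E\subset M^*$ and finitely many hyperplanes; let $r$ lie outside them.

Let $L'\subset M$ be a finite normal extension of $K(T)$ containing $L$ and $E$. The field $K_0=L'\cap\overline K$ is finite over $K$. Enlarge $E$ within $L'^*$ so that it separates the finitely many extensions of the absolute value of $K$ to $K_0$, and is stable under ${\rm Aut}(L'/K(T))$.

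Let $x$ and $y$ extend $\eta_r$ to $L'$ and agree on $E$. Extend both to $M$. By conjugacy, each restricts on $\overline K(T)$ to the Gauss valuation of radius $r$ for some absolute value on $\overline K$. After applying one automorphism of $M/K(T)$ to both, we may assume that $x$ induces the fixed absolute value on $\overline K$. They still agree on $E$, hence on $K_0$. As $K_0$ is algebraically closed in $L'$, every $K_0$-automorphism of $\overline K$ extends to an $L'$-automorphism of $M=L'\overline K$. So the extension of $y$ to $M$ can be chosen to induce the fixed absolute value as well. Then $x=y$ by \ref{gen}.

Now list $E$ as a tuple $\bb$ and apply Lemma \ref{proj} to $L'/L$. If two extensions of $\eta_r$ to $L$ agree on the finitely many $\sigma_i(\bb_{[q]})\in L$, they have extensions to $L'$ that agree on $E$, and so they are equal. The nonzero $\sigma_i(\bb_{[q]})$ are thus the required set for $L$.

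\spa{ind} {\em The remaining hyperplanes.} We use induction on $n$; for $n=0$ there are no hyperplanes. After a monomial change of variables, a given hyperplane is $\{r_n=\gamma\}$. On it, $\eta_r$ is the Gauss valuation of radius $(r_1,\dots,r_{n-1})$ over the valued field $(K(T_n),\eta_\gamma)$. The induction hypothesis gives a finite subset of $L^*$ that works on this hyperplane. Add these finitely many sets to $E$.~$\Box$

\subsection*{Extension of the ground field}

\pa{base} {\bf Proposition.} {\em Let $K$ be an algebraically closed valued field, $F$ a valued extension of $K$, and $L$ a finite extension of $K(T)$. Every extension $x$ of $\eta_{K,r}$ to $L$ is the restriction of exactly one extension $x'$ of $\eta_{F,r}$ to the field $L_F=L\otimes_{K(T)}F(T)$.}

\pf Existence follows from amalgamation. For uniqueness we may assume that $L$ is normal. Indeed, if $L'$ is a normal closure, two candidates for $x'$ extend to $L'_F$, and conjugating one of them under ${\rm Aut}(L'/L)$ makes them agree on $L'$. By (\ref{full}) and the fundamental inequality for $L_F$, it is then enough to prove $\mu(x')\geq\mu(x)$.

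For a valued field $M$, let $\widetilde M$ be its ordinary residue field and put
\[\gr M=\bigoplus_{\rho>0}\{|z|\leq\rho\}/\{|z|<\rho\}.\]
This is a domain; let $\kappa(M)$ be its ordinary field of fractions. The field $\kappa(K(T))$ is the rational function field $\kappa(K)(\widetilde T)$, and likewise for $F$. The ring $\gr L$ is free of rank $\mu(x)$ over $\gr K(T)$, so $\mu(x)=[\kappa(L):\kappa(K)(\widetilde T)]$, and likewise for $x'$.

The group $|L^*|/|K^*|$ is finitely generated and torsion-free, hence free. Lifting a basis presents $\gr L$ as a Laurent polynomial ring over $\widetilde L\otimes_{\widetilde K}\gr K$. So $\gr L\otimes_{\gr K}\kappa(F)$ is a Laurent polynomial ring over $\widetilde L\otimes_{\widetilde K}\kappa(F)$. It is a domain because $\widetilde K$ is algebraically closed. Its localization
\[\kappa(L)\otimes_{\kappa(K)(\widetilde T)}\kappa(F)(\widetilde T)\]
is therefore a field of degree $\mu(x)$ over $\kappa(F)(\widetilde T)$. This field embeds in $\kappa(L_F)$, so $\mu(x')\geq\mu(x)$.~$\Box$

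\subsection*{Several systems of coordinates}

\pa{birat} {\bf Theorem.} {\em Suppose that $k$ is perfect. Let $L/k$ be a finitely generated field of transcendence degree $n$, and let $\ff_1,\dots,\ff_m\in(L^*)^n$. For a valued extension $F$ of $k$, let $\Theta_F$ be the set of multiplicative seminorms on $L\otimes_kF$ that extend the absolute value of $F$ and at which some $\ff_j$ is monomial over $F$.
\begin{itemize}
\item[a)] For every tuple $\bb$ in $L^*$, the set $|\bb|(\Theta_k)$ is a $c$-polyhedron.
\item[b)] For some tuple $\bb$ in $L^*$, the map $|\bb|$ is injective on $\Theta_k$.
\item[c)] There is a finite extension $F_0/k$ such that $\Theta_F\to\Theta_{F_0}$ is injective for every valued extension $F$ of $F_0$.
\end{itemize}}

\pf An algebraically dependent tuple is nowhere monomial. So we may assume that each $\ff_j$ is a transcendence basis.

\spa{one} {\em The case $m=1$.} Write $T=\ff_1$. Then $\Theta_F$ is the set of extensions of the various $\eta_{F,r}$ to $L\otimes_{k(T)}F(T)$.

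Clear the denominators of the $\sigma_i(\bb_{[q]})$. Lemma \ref{proj} then describes the image of $\Theta_k$ under $(|T|,|\bb|)$ by finitely many conditions of this form: among certain terms $|a_{iI}|r^Iz_{[q]}^{\,d-i}$, with $a_{iI}\in k^*$, the maximum is attained by two terms with different $i$. These conditions define a $c$-polyhedron, and a) follows by projection. For b), take $T$ together with the set of Theorem \ref{sep}.

For c), note that $L\otimes_k\overline k$ is a product of finite field extensions of $\overline k(T)$. The idempotents, the $T_i$ and the sets given by Theorem \ref{sep} for the factors together separate the points of $\Theta_{\overline k}$. They all lie in $L\otimes_kF_0$ for some finite $F_0/k$, so $\Theta_{\overline k}\to\Theta_{F_0}$ is injective. Given $F\supset F_0$, embed $\overline k$ over $F_0$ in a valued algebraic closure $\overline F$. The map $\Theta_{\overline F}\to\Theta_{\overline k}$ is injective by Proposition \ref{base}, and $\Theta_{\overline F}\to\Theta_F$ is surjective by amalgamation. Hence $\Theta_F\to\Theta_{F_0}$ is injective.

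\spa{union} {\em The general case.} Assertion a) passes to finite unions. For b) and c), write $\ff_j=(f_{ij})_i$, adjoin $nm$ indeterminates $U_{ij}$ to $L$, and consider in $L(U)$ the single tuple of length $nm+n$
\[\mathbf h=\Big((U_{ij}/f_{ij})_{i,j},\ \big(\textstyle\sum_jU_{ij}\big)_i\Big).\]
For $x\in\Theta_F$, let $\theta(x)$ be its Gauss extension to $L(U)\otimes_kF$ with all $|U_{ij}|=1$. We claim that $\mathbf h$ is monomial at $\theta(x)$.

Say $\ff_1$ is monomial at $x$. For $0<\rho\leq1$, let $x_\rho$ be the Gauss extension with $|U_{i1}|=1$ and $|U_{ij}|=\rho$ for $j\neq1$. The tuple $((U_{ij}/f_{ij})_{i,j},\ff_1)$ is monomial at $x_\rho$. By \ref{mono} we may replace each $f_{i1}$ in $\ff_1$ by $U_{i1}$ and then, if $\rho<1$, by $\sum_jU_{ij}$. So $\mathbf h$ is monomial at $x_\rho$ for $\rho<1$. Both sides of the identity in \ref{mono} are continuous in $\rho$, so it holds at $x_1=\theta(x)$.

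Thus $\theta$ injects $\Theta_F$ into the corresponding set for $(L(U),\mathbf h)$, compatibly with change of $F$. So c) follows from \ref{one}. For b), take a separating tuple in $L(U)$. Its norms at $\theta(x)$ are determined by the norms at $x$ of the nonzero coefficients of its numerators and denominators. These coefficients therefore separate the points of $\Theta_k$.~$\Box$

\section{Analytic polytopes and skeleta}

\pa{def} Let $X$ be Hausdorff and $\Gamma$-strict. We recall the definitions of \cite[\S4]{D12}. An \emph{analytic $c$-polytope} is a compact set $P\subset X$, on which $d_k(x)=\dim X$, with a structure of $c$-polytope such that:
\begin{itemize}
\item[i)] the structure is \emph{presented} by some $|\bb|:P\hookrightarrow(\Rp)^N$, where $\bb$ is a tuple of invertible functions on a $\Gamma$-strict analytic domain containing $P$;
\item[ii)] for every $\Gamma$-strict analytic domain $Y$ of $X$, the set $Y\cap P$ is a PL subspace of $P$, and $|f|$ is PL on it for every invertible function $f$ on $Y$.
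\end{itemize}
Such a structure is unique, because a presentation of one is injective and PL for any other. A locally closed set is a \emph{$c$-skeleton} if the analytic $c$-polytopes contained in it form an atlas.

Call a $\Gamma$-strict affinoid domain $V$ \emph{adapted} to a closed set $\Sigma$ if $V\cap\Sigma$ is empty, or is an analytic $c$-polytope presented by invertible functions on $V$. Condition ii) need only be checked for $Y\subset V$, since $Y\cap V$ is $\Gamma$-strict.

\pa{glue} {\bf Lemma.} {\em If $X$ is G-covered by domains adapted to a closed set $\Sigma$, then $\Sigma$ is a $c$-skeleton.}

\pf The sets $V\cap\Sigma$ form a G-cover of $\Sigma$, so it remains to compare two analytic $c$-polytopes $P,Q\subset\Sigma$. Let $V$ be adapted. By ii), the compact set $P\cap V$ is a $c$-polytope of $P$, and the presentation of $V\cap\Sigma$ is injective and PL on it. So it is also a $c$-polytope of $V\cap\Sigma$, with the same structure. The same holds for $Q\cap V$. Hence $P\cap Q\cap V$ is a $c$-polytope of both $P$ and $Q$, and the two structures agree. Finitely many $V$ cover $P\cap Q$.~$\Box$

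\pa{chart} {\bf Proposition.} {\em In the situation of Theorem \ref{birat}, let $\bb$ be as in} b). {\em Let $\XX$ be an integral affine variety with function field $L$, on which the $\ff_j$ and $\bb$ are invertible. Then $\Theta_k$ is closed in $\XX\an$, and every $\Gamma$-strict affinoid domain of $\XX\an$ is adapted to it.}

\pf A point of $\XX\an$ at which $\ff_j$ is monomial lies over the generic point of $\XX$. So $\Theta_k$ is the union of the preimages of $S_n$ under the $\ff_j$. It is therefore closed, and $d_k=n$ on it.

\spa{dom} {\em The shape of a $\Gamma$-strict affinoid domain $W$.} Let $a_1,\dots,a_l$ generate the ring $A$ of regular functions on $\XX$. For large $R\in\Gamma\cdot|k^*|$, the affinoid domain $B=\{|a_i|\leq R\text{ for all }i\}$ contains $W$, and $A$ is dense in its algebra. Choose a tuple $\rho$ in $\Gamma$, multiplicatively independent modulo $|k^*|$, such that the field $k_\rho=k\{\rho^{-1}\tau,\rho\tau^{-1}\}$ is nontrivially valued and $W_{k_\rho}$ and $B_{k_\rho}$ are strictly affinoid.

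By \ref{ana}\,a), $W_{k_\rho}$ is a finite union of domains $\{|G_i|\leq|G_0|\text{ for all }i\}$, where the $G_i$ have no common zero on $B_{k_\rho}$. A small perturbation of the $G_i$ does not change such a domain. So we may take Laurent polynomials $G_i=\sum_Ig_{iI}\tau^I$ with $g_{iI}\in A$. Above each $x\in B$ there is a point at which $|\sum g_I\tau^I|=\max|g_I(x)|\rho^I$. Testing at these points shows that $W$ is a finite union of rational domains
\[W'=\{x\in B:\ |g_{iI}(x)|\rho^I\leq|g_{0J}(x)|\rho^J\text{ for all }i,I\}.\]
The ring $A[1/g_{0J}]$ is dense in the algebra of $W'$. So if $W'$ is nonempty and $f$ is invertible on it, there is $h\in L^*$ with $|f|=|h|$ on $W'$.

\spa{graph} {\em Conclusion.} Apply Theorem \ref{birat}\,a) to the tuple formed by $\bb$, $h$ and the nonzero $a_i$ and $g_{iI}$. Impose the inequalities that define $W'$, and project. We find that the image of $W'\cap\Theta_k$ under $(|\bb|,|h|)$ is a $c$-polyhedron. It is compact, so it is a $c$-polytope. Since $|\bb|$ is continuous and injective, it identifies $W'\cap\Theta_k$ with a $c$-polytope. On this polytope $|f|$ is PL by \ref{pl}\,b).

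Taking finite unions, $|\bb|$ identifies $W\cap\Theta_k$ with a $c$-polytope for every $W$, which is i). Every $\Gamma$-strict analytic domain is G-covered by domains such as $W'$, which gives ii).~$\Box$

\section{Preimages of the standard skeleton of $\tor$}

For a complete extension $F$ of $k$, let $S_{n,F}$ be the standard skeleton of the torus over $F$, and put $c_F=(\QQ,\sqrt{|F^*|\cdot\Gamma})$.

\pa{main} {\bf Theorem.} {\em Let $X$ be a Hausdorff $\Gamma$-strict $k$-analytic space of dimension $\leq n$, and let $\phi_1,\dots,\phi_m$ be morphisms $X\to\tor$. Put $\Sigma_F=\bigcup_j\phi_{j,F}^{-1}(S_{n,F})$ and $\Sigma=\Sigma_k$.
\begin{itemize}
\item[1)] $\Sigma$ is a $c$-skeleton of $X$. It is empty if $\dim X<n$.
\item[2)] Each map $\phi_j^{-1}(S_n)\to S_n$ is G-locally an immersion of $c$-piecewise linear spaces.
\item[3)] For every complete extension $F/k$, the map $\Sigma_F\to\Sigma$ is surjective and is G-locally an immersion of $c_F$-piecewise linear spaces.
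\item[4)] If $X$ is compact, there is a finite separable extension $F_0/k$ such that $\Sigma_F\to\Sigma_{F_0}$ is an isomorphism of $c_F$-piecewise linear spaces for every complete extension $F/F_0$.
\end{itemize}}

\pa{first} {\em First remarks.} The set $\Sigma$ is closed. If $y=\phi_j(x)\in S_n$, then
\[n\geq d_k(x)=n+d_{\hr(y)}(x).\]
So $d_k(x)=n$, and $\Sigma$ is empty if $\dim X<n$. It also follows that the fibres of $\phi_j$ over $S_n$ have dimension zero, so they meet each affinoid domain in a finite set. Amalgamating $\hr(x)$ and $\hr(\eta_{F,r})$ over $\hr(\eta_r)$ shows that $\Sigma_F\to\Sigma$ is surjective.

\subsection*{The local statement}

\pa{local} {\em If $X$ is affinoid, every $x\in X$ has a $\Gamma$-strict affinoid neighbourhood $V$ such that:
\begin{itemize}
\item[$\alpha$)] $V$ is adapted to $\Sigma$;
\item[$\beta$)] for some finite separable $F_0/k$, the map $V_F\cap\Sigma_F\to V_{F_0}\cap\Sigma_{F_0}$ is injective for all complete $F/F_0$.
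\end{itemize}}

If $x\notin\Sigma$, any $V$ disjoint from $\Sigma$ will do. Assume that $x\in\Sigma$.

\spa{alg} {\em The case where $k$ is perfect and $X$ is reduced.} We show that every sufficiently small $V$ works. Since $d_k(x)=n$, the point $x$ lies in no Zariski closed subset of dimension $<n$. By \ref{ana}\,b), it is regular and has a neighbourhood that is an affinoid domain of a smooth $n$-dimensional space $Y$. Choose an \'etale map of germs $(Y,x)\to(\mathbb A_k^{n,\rm an},y)$. As $d_k(y)=n$, the field $\hr(y)$ is a completion of $k(T)$. By Krasner's lemma, $\hr(x)$ is a completion of a finite separable extension $L$ of $k(T)$. By \ref{ana}\,c), $(Y,x)$ is then isomorphic to a germ of $\XX\an$, where $\XX$ is an affine model of $L$ that is \'etale over $\mathbb A^n_k$.

Let $\phi_j$ be given by invertible functions $g_{ij}$. Since $L$ is dense in $\hr(x)$, there are $f_{ij}\in L^*$ with $|f_{ij}-g_{ij}|<|g_{ij}|$ at $x$, and hence near $x$. Choose $\bb$ as in Theorem \ref{birat}\,b), and shrink $\XX$ so that $\bb$ and the $f_{ij}$ are invertible. Every small enough $V$ is an affinoid domain of $\XX\an$. By \ref{mono}, it satisfies $V_F\cap\Sigma_F=V_F\cap\Theta_F$ for all $F$. Now $\alpha$) is Proposition \ref{chart}, and $\beta$) is Theorem \ref{birat}\,c).

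\spa{perf} {\em The general case.} Let $p$ be the characteristic exponent of $k$. For a complete field $F$, let $F'$ be the completion of its perfect closure. Put $X'=(X_{k'})_{\rm red}$, and let $V'$ be the preimage in $X'$ of an affinoid domain $V$. Every function on $V'$ is a limit of functions of which some $p^a$-th power comes from $V$. Hence $X'\to X$ is a homeomorphism, and so is each $X'_{F'}\to X_F$. By \ref{first}, these maps identify the preimages of the standard skeleta. Also $c_{k'}=c$.

By \ref{alg}, the domain $V'$ satisfies $\alpha$) and $\beta$) for small $V$. Approximating the functions of a presentation and raising them to a power of $p$, we obtain a presentation by invertible functions on $V$. Condition ii) of \ref{def} for $V$ follows by pulling back to $V'$. This proves $\alpha$). By Krasner's lemma, the finite extension of $k'$ given by $\beta$) is of the form $F_0'$ with $F_0/k$ finite separable. If $F\supset F_0$, then $F'\supset F'_0$, so $\beta$) holds for $V$.

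\subsection*{End of the proof}

\pa{end} The space $X$ is G-covered by $\Gamma$-strict affinoid domains, and each of these is a finite union of domains $V$ as in \ref{local}. Lemma \ref{glue} gives 1). In particular, each $\phi_j^{-1}(S_n)$ is a $c$-skeleton and each $\Sigma_F$ is a $c_F$-skeleton.

The map in 2) is given by norms of invertible functions, so it is PL by \ref{def}\,ii). Its fibres in each $V$ are finite by \ref{first}. Now \ref{pl}\,c) gives 2).

For 3), a presentation of $V\cap\Sigma$ pulls back to invertible functions on $V_F$. So the map $V_F\cap\Sigma_F\to V\cap\Sigma$ is $c_F$-piecewise linear. A point above $x$ that lies in $\phi_{j,F}^{-1}(S_{n,F})$ belongs to the fibre of $\phi_{j,F}$ over $\eta_{F,r}$, where $\eta_r=\phi_j(x)$. So the fibres of the map are finite, and \ref{pl}\,c) applies again. Surjectivity was shown in \ref{first}.

For 4), cover $X$ by finitely many $V$. Property $\beta$) persists when $F_0$ is enlarged, so one finite separable $F_0$ serves for all of them. Then $\Sigma_F\to\Sigma_{F_0}$ is injective. By 3) over $F_0$, it is also surjective and G-locally an immersion. Its source is compact, so it is an isomorphism.~$\Box$

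\end{document}
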